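\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\um}{\mathbf{1}_A}
\newcommand{\wtil}{\tilde{w}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ot}{\otimes}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\begin{center}
{\Large\bf Existence of globalizations for twisted partial Hopf actions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that all symmetric twisted partial actions of a pointed or cocommutative Hopf algebra are globalizable if and only if it is pointed and has countably many link-indecomposable components. In particular, all unital twisted partial actions of a group are globalizable if and only if the group is countable. For any Hopf algebra with bijective antipode, every symmetric twisted partial action becomes globalizable after passing to matrices, whose size can be taken finite if the Hopf algebra is finite dimensional.
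\end{abstract}

\section{Introduction}

The globalization problem asks whether a given partial action is the restriction of a global one. Without a twisting the answer is affirmative for unital partial group actions on rings \cite{DE} and for partial Hopf actions \cite{AB}, and it has recently been extended to braided monoidal categories \cite{CP}.

The twisted case is less complete. Dokuchaev, Exel and Sim\'on \cite{DES2} reduced the problem for groups to the existence of an invertible extension $\wtil$ of the partial cocycle, and they constructed $\wtil$ when the ring is a product of indecomposable rings. Under the same hypothesis, Dokuchaev, Khrypchenko and Sim\'on \cite{DKS} globalized partial $n$-cocycles with values in commutative rings. For Hopf algebras, Alves, Batista, Dokuchaev and Paques \cite{ABDP2} proved that a symmetric twisted partial action, in the sense of \cite{ABDP}, is globalizable exactly when a suitable $\wtil$ exists. They found $\wtil$ in two examples, and left aside its existence in general and the uniqueness of the globalization. In the additive setting, Jerez \cite{J} identified the cohomology of a countable group with coefficients in a partial representation with a classical cohomology group. This is the abelian counterpart of our existence theorem for countable groups.

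Our purpose is to decide when the hypothesis that $\wtil$ exists can be removed. Section~\ref{sec:prelim} collects the definitions, the criterion of \cite{ABDP2} and some facts on pointed Hopf algebras.

Section~\ref{sec:glob} contains the main theorem. For a pointed or cocommutative Hopf algebra $H$, every symmetric twisted partial action of $H$ is globalizable if and only if $H$ is pointed with countably many link-indecomposable components. In that case $\wtil$ is given by an explicit formula, with no assumption on the algebra, and the crossed product of the globalization is essentially unique. In all other cases there is a counterexample on a commutative algebra. Thus the hypothesis on the ring in \cite{DES2} can be dropped for every countable group and for no uncountable one. Our formula also applies to any pointed $H$ acting on an orthogonally complete algebra, and this includes the existence theorem of \cite{DES2}.

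In Section~\ref{sec:stable} we allow any Hopf algebra $H$ with bijective antipode. We prove that every symmetric twisted partial action on $A$ becomes globalizable on a matrix algebra over $A$, and that the size $\operatorname{lcm}(1,\dots,n)$ suffices if $\dim H=n$. The argument is a partial version of the stabilization trick of Packer and Raeburn \cite{PR} and of duality for crossed products \cite{BM}; for globalization of partial group actions up to Morita equivalence see \cite{ADES}. We finish with examples. They show that matrices are needed already for an $8$-dimensional Hopf algebra acting on $\mathbb C$, and that their size cannot be bounded independently of $H$. Outside the pointed and cocommutative classes, we do not characterize the Hopf algebras for which matrices are never needed.

\section{Symmetric twisted partial actions}\label{sec:prelim}

Throughout, $\kappa$ is a field and $H$ is a Hopf algebra over $\kappa$ with bijective antipode $S$. Bijectivity is automatic if $H$ is pointed, cocommutative or finite dimensional. Algebras are unital unless we say otherwise, and finite sets are countable. We use Sweedler's notation without summation signs. The labels below are those of \cite{ABDP2}.

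\begin{defi}
A symmetric twisted partial action of $H$ on an algebra $A$ consists of linear maps $\cdot:H\ot A\to A$ and $\omega,\omega':H\ot H\to A$ such that, for $h,k,l\in H$ and $a,b\in A$:
\begin{enumerate}[\rm(STPA3)]
\item[\rm(PM1)] $1_H\cdot a=a$;
\item[\rm(PM2)] $h\cdot(ab)=(h_{(1)}\cdot a)(h_{(2)}\cdot b)$;
\item[\rm(PM3)] $h\cdot(k\cdot\um)=(h_{(1)}\cdot\um)(h_{(2)}k\cdot\um)$;
\item[\rm(TPA2)] $(h_{(1)}\cdot(k_{(1)}\cdot a))\omega(h_{(2)},k_{(2)})=\omega(h_{(1)},k_{(1)})(h_{(2)}k_{(2)}\cdot a)$;
\item[\rm(TPA3)] $\omega(h,k)=\omega(h_{(1)},k_{(1)})(h_{(2)}k_{(2)}\cdot\um)$;
\item[\rm(TPA4)] $\omega(h,1_H)=\omega(1_H,h)=h\cdot\um$;
\item[\rm(TPA5)] $(h_{(1)}\cdot\omega(k_{(1)},l_{(1)}))\omega(h_{(2)},k_{(2)}l_{(2)})=\omega(h_{(1)},k_{(1)})\omega(h_{(2)}k_{(2)},l)$;
\item[\rm(STPA2)] the idempotents $f_1(h,k)=(h\cdot\um)\epsilon(k)$ and $f_2(h,k)=hk\cdot\um$ are central in the convolution algebra $\Hom(H\ot H,A)$;
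\item[\rm(STPA3)] $\omega'=f_1*f_2*\omega'$ and $\omega*\omega'=\omega'*\omega=f_1*f_2$.
\end{enumerate}
We then call $A$ a symmetric twisted partial $H$-module algebra.
\end{defi}

One has $\omega=f_1*f_2*\omega$, see \cite[Section 2]{ABDP2}. The map $\ee(h)=h\cdot\um$ is a central idempotent of $\Hom(H,A)$; in particular, its values are central in $A$. The partial crossed product $A\#_\omega H$ is the span of the elements $a\,\ee(h_{(1)})\ot h_{(2)}$ of $A\ot H$, with the multiplication
\[
(a\ot h)(b\ot k)=a(h_{(1)}\cdot b)\omega(h_{(2)},k_{(1)})\ot h_{(3)}k_{(2)}.
\]

A \emph{globalization} of $A$ is a possibly non-unital algebra $B$ containing $A$ as an ideal, with a twisted global action $\rhd$ whose normalized invertible cocycle $u$ takes values in the multiplier algebra of $B$, such that
\[
h\cdot a=\um(h\rhd a),\qquad \omega=f_1*f_2*u,\qquad \omega'=f_1*f_2*u^{-1}.
\]

\begin{defi}
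An extension of $\omega$ is a convolution invertible linear map $\wtil:H\ot H\to A$ such that $\wtil(h,1_H)=\wtil(1_H,h)=\epsilon(h)\um$, $\ f_1*f_2*\wtil=\omega$, and
\begin{equation}\label{ext}
(h_{(1)}\cdot\wtil(k_{(1)},l_{(1)}))\wtil(h_{(2)},k_{(2)}l_{(2)})
=\ee(h_{(1)})\wtil(h_{(2)},k_{(1)})\wtil(h_{(3)}k_{(2)},l).
\end{equation}
\end{defi}

The equality $f_1*f_2*\wtil^{-1}=\omega'$ then follows from the uniqueness of inverses.

\begin{thm}[{\cite[Theorem 3.3]{ABDP2}}]\label{criterion}
If $A$ has a globalization, then $\omega$ has an extension. If $\omega$ has an extension, then $A$ has a unital globalization.
\end{thm}

We need two standard facts on the coradical.

\begin{lem}\label{coradical}
Let $C$ be a coalgebra with coradical $C_0$.
\begin{enumerate}[\rm(i)]
\item An element of $\Hom(C,A)$ is invertible if its restriction to $C_0$ is invertible.
\item Two commuting idempotents of $\Hom(C,A)$ which agree on $C_0$ are equal.
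\end{enumerate}
\end{lem}

\begin{proof}
Item (i) is Takeuchi's lemma \cite[Lemma 5.2.10]{Mbook}. In (ii), the difference $\delta$ satisfies $\delta^3=\delta$, and $\delta^{n+1}$ vanishes on the $n$-th term of the coradical filtration. Hence $\delta=0$.
\end{proof}

Let $H$ be pointed, with group of grouplike elements $\Gamma$. Distinct $x,y\in\Gamma$ are \emph{linked} if $\Delta(v)=x\ot v+v\ot y$ for some $v\notin\kappa x+\kappa y$. By Montgomery's theorem \cite[Theorems 2.1 and 3.2]{M}, the classes of the equivalence relation generated by linking are the cosets of a normal subgroup $N$ of $\Gamma$. Moreover, with $G=\Gamma/N$,
\begin{equation}\label{grading}
H=\bigoplus_{g\in G}H_g,\qquad H_gH_{g'}\subseteq H_{gg'},
\end{equation}
where $H_g$ is a subcoalgebra whose grouplike elements form the coset $g$. The $H_g$ are the link-indecomposable components of $H$, and we call $G$ the \emph{component group}. We fix a grouplike $\hat g\in H_g$ for each $g$, with $\hat 1=1_H$.

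For a group algebra $H=\kappa G$ we have $H_g=\kappa g$, and Lemma~\ref{coradical} is not needed below. In this case Theorem~\ref{criterion} and the results of Section~\ref{sec:glob} on pointed Hopf algebras hold over any nonzero commutative ring $\kappa$.

\begin{lem}\label{idempotents}
Let $H$ be pointed and let $A$ be a symmetric twisted partial $H$-module algebra. There are central idempotents $1_g\in A$, $g\in G$, such that
\[
h\cdot\um=\epsilon(h)1_g,\qquad h\cdot 1_x=\epsilon(h)1_g1_{gx}\qquad(h\in H_g,\ x\in G).
\]
\end{lem}

\begin{proof}
For $x\in\Gamma$ the element $\ee(x)$ is a central idempotent. Suppose that $v$ links $x$ and $y$, and choose $f\in H^*$ with $f(v)=1$ and $f(x)=f(y)=0$. Then
\[
\ee(x)=(\ee*f)(v)=(f*\ee)(v)=\ee(y).
\]
Thus $\ee$ takes a constant value $1_g$ on the grouplike elements of $H_g$. Lemma~\ref{coradical}(ii) gives the first formula. The second is (PM3) with $k=\hat x$.
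\end{proof}

\section{Globalization}\label{sec:glob}

We can now state the main theorem.

\begin{thm}\label{main}
For a pointed or cocommutative Hopf algebra $H$, the following are equivalent:
\begin{enumerate}[\rm(1)]
\item every symmetric twisted partial $H$-module algebra has a globalization;
\item every commutative symmetric twisted partial $H$-module algebra has a globalization;
\item $H$ is pointed and its component group is countable.
\end{enumerate}
\end{thm}

The implication (1)$\Rightarrow$(2) is trivial. Theorem~\ref{existence} gives (3)$\Rightarrow$(1), and Propositions~\ref{uncountable} and~\ref{nonpointed} give (2)$\Rightarrow$(3).

The unital twisted partial actions of a group $G$ on rings are the symmetric twisted partial actions of $\mathbb ZG$, so the following is a special case.

\begin{cor}
Every unital twisted partial action of a group $G$ on a ring is globalizable if and only if $G$ is countable.
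\end{cor}

Call $A$ \emph{orthogonally complete} if its central idempotents form a complete Boolean algebra and $A\to\prod_i z_iA$ is bijective for every family $(z_i)$ of orthogonal central idempotents with supremum $\um$. Products of indecomposable algebras have this property.

\begin{thm}\label{existence}
Let $H$ be pointed, with component group $G$, and let $A$ be a symmetric twisted partial $H$-module algebra. If $G$ is countable, or if $A$ is orthogonally complete, then $A$ has a unital globalization.
\end{thm}

The idea is to pull $\omega$ back along a retraction onto its domain. In \cite{DES2} a similar role is played by coset representatives for the stabilizer of a block. Here the retraction is constant on the members of a partition of $\um$, and no blocks are required.

\begin{proof}
Well-order $G$ with $1$ as the first element. If $G$ is countable, choose the order so that each element has finitely many predecessors. For $g,x\in G$ put
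\[
p_x(g)=1_{gx}\Big(\um-\bigvee_{y<x}1_{gy}\Big).
\]
In the countable case all these suprema are finite. Note that $p_1(g)=1_g$ and $p_x(g)\le 1_{gx}$.

For fixed $g$ the $p_x(g)$ are orthogonal. Since $1_{gg^{-1}}=\um$, they vanish for $x>g^{-1}$ and their supremum is $\um$. So in both cases $A\cong\prod_x p_x(g)A$, and the same holds for the common refinement of finitely many of these partitions.

We claim that
\begin{equation}\label{equivariance}
h\cdot(p_x(g')a)=p_x(gg')(h\cdot a)\qquad(h\in H_g,\ a\in A).
\end{equation}
Put $z=\bigvee_{y<x}1_{g'y}$ and $z'=\bigvee_{y<x}1_{gg'y}$, and let $c\in H_g$ be grouplike. Then $c\cdot a=c\cdot(1_{g^{-1}}a)$. By (TPA2), the maps $c\,\cdot$ and $c^{-1}\cdot$ between $1_{g^{-1}}A$ and $1_gA$ are mutually inverse up to inner automorphisms. Hence they are isomorphisms and preserve suprema of central idempotents, and Lemma~\ref{idempotents} gives $c\cdot z=1_gz'$. By Lemma~\ref{coradical}(ii), $h\cdot z=\epsilon(h)1_gz'$ for all $h\in H_g$. Now \eqref{equivariance} follows from (PM2) and Lemma~\ref{idempotents}.

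For $h\in H_g$ and $k\in H_{g'}$, define $\wtil(h,k)$ by its components:
\begin{equation}\label{formula}
p_x(g)p_y(gg')\,\wtil(h,k)=p_x(g)p_y(gg')\,\omega(h\hat x,\ \hat x^{-1}k\hat y)\qquad(x,y\in G).
\end{equation}
The map $h\ot k\mapsto h\hat x\ot\hat x^{-1}k\hat y$ is a coalgebra map, and
\[
(f_1*f_2)(h\hat x,\hat x^{-1}k\hat y)=\epsilon(h)\epsilon(k)1_{gx}1_{gg'y}.
\]
As $p_x(g)p_y(gg')\le 1_{gx}1_{gg'y}$, formula \eqref{formula} with $\omega'$ in place of $\omega$ defines a convolution inverse of $\wtil$.

The component $x=y=1$ of \eqref{formula} says that $f_1*f_2*\wtil=\omega$. If $h=1_H$, only the components with $x=1$ are nonzero. If $k=1_H$, only those with $x=y$ are nonzero. Hence (TPA4) shows that $\wtil$ is normalized.

It remains to prove \eqref{ext} for $h\in H_g$, $k\in H_{g'}$ and $l\in H_{g''}$. Both sides lie in $1_gA$, so it suffices to compare them after multiplication by each idempotent
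\[
p=p_1(g)\,p_x(gg')\,p_y(gg'g'').
\]
Put $k'=k\hat x$ and $l'=\hat x^{-1}l\hat y$. By \eqref{equivariance} and \eqref{formula},
\begin{align*}
p\,(h\cdot\wtil(k,l))&=p\,(h\cdot\omega(k',l')), & p\,\wtil(h,kl)&=p\,\omega(h,k'l'),\\
p\,\wtil(h,k)&=p\,\omega(h,k'), & p\,\wtil(hk,l)&=p\,\omega(hk',l').
\end{align*}
The components of $H$ are subcoalgebras, so these equalities apply to all Sweedler factors. Therefore $p$ times \eqref{ext} is $p$ times (TPA5) for the triple $(h,k',l')$. Theorem~\ref{criterion} completes the proof.
\end{proof}

A globalization can be enlarged by direct factors unrelated to $A$, so uniqueness can only concern the part generated by $A$. We formulate it in terms of crossed products.

\begin{prop}
Let $H$ be pointed with countable component group. Let $B$ be a unital globalization of $A$, and let $B^0$ be the smallest $H$-stable ideal of $B$ containing $A$. Up to an isomorphism which is the identity on $A\#_\omega H$, the $H$-comodule algebra $B^0\#_uH$ does not depend on $B$.
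\end{prop}

\begin{proof}
The group $\Gamma$ acts on the center of $B$. For $c\in N$ we have $c^{\pm1}\rhd\um\ge\um$, and so $c\rhd\um=\um$. Put $b_g=\hat g\rhd\um$. By Lemma~\ref{coradical}(ii), $h\rhd b_x=\epsilon(h)b_{gx}$ for $h\in H_g$. Consequently $B^0=\sum_g b_gB$, and $(b\#h)b_x=b_{gx}(b\#h)$ in $B\#_uH$.

Enumerate $G$ as $x_0=1,x_1,\dots$, and put
\[
c_n=b_{x_n}\prod_{i<n}(1_B-b_{x_i}),\qquad \gamma_n=1_B\#\hat x_n.
\]
The $c_n$ are orthogonal idempotents, and $B^0\#_uH=\bigoplus_{m,n}c_m(B\#_uH)c_n$. Since $\um b_x=1_x$, the idempotent
\[
q_n=\gamma_n^{-1}c_n\gamma_n=\um\prod_{i<n}(\um-1_{x_n^{-1}x_i})
\]
lies in $A$ and depends only on the partial action. The corner $R=\um(B\#_uH)\um$ is $A\#_\omega H$, and so
\[
B^0\#_uH=\bigoplus_{m,n}\gamma_m\,(q_mRq_n)\,\gamma_n^{-1}.
\]
This is the algebra of matrices with finitely many nonzero entries whose $(m,n)$ entry lies in $q_mRq_n$. The coaction on that entry is $r\mapsto r_{(0)}\ot\hat x_mr_{(1)}\hat x_n^{-1}$, and the $(0,0)$ corner is $R$. This description does not involve $B$.
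\end{proof}

We turn to the counterexamples. Both use a generic cocycle, in the spirit of generic crossed products (compare \cite{AK}). The first also uses the simplest case of Kuratowski's free set argument.

\begin{prop}\label{uncountable}
If $H$ is pointed and its component group $G$ is uncountable, then there is a commutative symmetric twisted partial $H$-module algebra without a globalization.
\end{prop}

\begin{proof}
If $H$ is a group algebra over a commutative ring, we replace the ring by one of its residue fields in the construction of $A$. So let $\kappa$ be a field.

\emph{The action.} Let $L$ be the free abelian group on the symbols $[x,y]$, where $x\ne y$ are in $G$, and put $[x,x]=0$. The group $G$ acts on $L$ by left translation. Write
\[
\partial(x,y,z)=[y,z]-[x,z]+[x,y].
\]
For $T\subseteq G$, let $L(T)$ be the subgroup generated by the $\partial(x,y,z)$ with $x,y,z\in T$. Denote the basis of the group algebra $\kappa L$ by $t^\xi$, $\xi\in L$.

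Give the set of subsets of $G$ the product topology, and let $X=\{T\subseteq G:1\in T\}$. Let $A$ be the algebra of locally constant functions $a:X\to\kappa L$ such that $a(T)\in\kappa L(T)$ for every $T$. For $g,h\in G$ define
\begin{align*}
(g\cdot a)(T)&=g\big(a(g^{-1}T)\big) &&\text{if } g\in T,\\
\omega(g,h)(T)=t^{\partial(1,g,gh)},\quad \omega'(g,h)(T)&=t^{-\partial(1,g,gh)} &&\text{if } g,gh\in T,
\end{align*}
and let these functions vanish at all other $T$.

The first formula is a partial action of $G$, and $1_g$ is the characteristic function of $\{T:g\in T\}$. Axiom (TPA4) holds because $\partial(x,x,y)=\partial(x,y,y)=0$. Axiom (TPA5) is the identity
\[
\partial(y,z,w)+\partial(x,y,w)=\partial(x,y,z)+\partial(x,z,w).
\]
The remaining axioms are immediate, since $A$ is commutative.

By \eqref{grading}, the formula $h\mapsto\epsilon(h)g$ for $h\in H_g$ defines a bialgebra map $H\to\kappa G$. Composing with it, we obtain a twisted partial action of $H$ on $A$. It is symmetric, because on each $H_g\ot H_{g'}$ the maps $f_1$ and $f_2$ are the counit times a central idempotent.

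\emph{Consequences of an extension.} Suppose that $\omega$ has an extension $\wtil$. Write $\bar a\in G$ for the class of $a\in\Gamma$. For $a,b\in\Gamma$, the element $\wtil(a,b)(T)$ is a unit of the group algebra of the free abelian group $L(T)$. Hence it is a scalar multiple of $t^{W_T(a,b)}$ for a unique $W_T(a,b)\in L(T)$.

For $a,b,c\in\Gamma$ and any $T\subseteq G$ containing $\bar a$, put
\[
U_T(a,b,c)=\bar a\,W_{\bar a^{-1}T}(a^{-1}b,b^{-1}c)\in L(T).
\]
This is locally constant in $T$, and $U_{\bar gT}(ga,gb,gc)=\bar g\,U_T(a,b,c)$ for $g\in\Gamma$. Equality \eqref{ext} and the equality $f_1*f_2*\wtil=\omega$ give, respectively,
\begin{gather}
U_T(b,c,d)-U_T(a,c,d)+U_T(a,b,d)-U_T(a,b,c)=0\quad\text{if }\bar a,\bar b\in T,\label{U1}\\
U_T(a,b,c)=\partial(\bar a,\bar b,\bar c)\quad\text{if }\bar a,\bar b,\bar c\in T.\label{U2}
\end{gather}

Fix $g\in\Gamma$ with $\bar g\ne1$, and let $C=\langle\bar g\rangle$. For $\bar a\in T$ put
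\[
Q_T(a,b)=U_T(a,ga,gb)-U_T(a,b,gb).
\]
Suppose that $CT=T$ and $\bar a,\bar b\in T$. Take the alternating sum of \eqref{U1} for the quadruples $(a,ga,gb,g)$, $(a,b,gb,g)$ and $(a,b,1,g)$. The result is
\begin{equation}\label{prism}
Q_T(a,b)=Q_T(a,1)-Q_T(b,1)+(\bar g-1)U_T(a,b,1).
\end{equation}

\emph{The contradiction.} By local constancy at the point $C\bar a$, for each $a\in\Gamma$ there is a finite set $\Phi(a)\subseteq G$ with the following property: $Q_T(a,1)=Q_{C\bar a}(a,1)$ whenever $T\supseteq C\bar a$ and $T\setminus C\bar a$ is disjoint from $\Phi(a)$.

There are uncountably many right cosets of $C$. Choose distinct cosets $C\bar a_1,C\bar a_2,\dots$, and then a further coset $C\bar b$ disjoint from the countable set $\bigcup_n\Phi(a_n)$. As $\Phi(b)$ is finite, some $a=a_n$ satisfies $C\bar a\cap\Phi(b)=\emptyset$. For $T=C\bar a\cup C\bar b$ we obtain $Q_T(a,1)\in L(C\bar a)$ and $Q_T(b,1)\in L(C\bar b)$. By \eqref{prism},
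\[
Q_T(a,b)\in L(C\bar a)+L(C\bar b)+(\bar g-1)L.
\]

Define a homomorphism $\theta:L\to C$ by $\theta[x,y]=yx^{-1}$ if $x,y\in C\bar a$, and $\theta[x,y]=1$ otherwise. Since $C$ is abelian, $\theta$ is trivial on the three subgroups above. However, \eqref{U2} gives
\[
\theta(Q_T(a,b))=\theta\big(\partial(\bar a,\bar g\bar a,\bar g\bar b)-\partial(\bar a,\bar b,\bar g\bar b)\big)=\theta[\bar a,\bar g\bar a]=\bar g\ne1.
\]
Thus $\omega$ has no extension, and Theorem~\ref{criterion} applies.
\end{proof}

For the next two results $H$ is cocommutative, and we suppress Sweedler indices. A repeated variable is comultiplied, a missing variable is under the counit, and $x^{-1}$ means $S(x)$. For instance, $t(x,y)t(y,z)$ stands for $t(x,y_{(1)})t(y_{(2)},z)$. Substitutions such as $(x,h)\mapsto(x,xh)$ are coalgebra maps, so one computes as with functions on a group. For an invertible map $t$ of two variables with values in a commutative algebra, write
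\[
\partial t(x,y,z)=t(x,y)t(y,z)t(x,z)^{-1}.
\]

\begin{lem}\label{amitsur}
Let $D$ be a cocommutative coalgebra whose coradical $D_0$ is simple of dimension greater than $1$. There are a commutative algebra $F$ and an invertible $\sigma\in\Hom(D^{\ot3},F)$ such that
\begin{equation}\label{sigma}
\begin{gathered}
\sigma(y,z,w)\sigma(x,y,w)=\sigma(x,y,z)\sigma(x,z,w),\\
\sigma(x,x,y)=\sigma(x,y,y)=1,
\end{gathered}
\end{equation}
and $\sigma\ne\partial s$ for every invertible $s\in\Hom(D^{\ot2},F)$.
\end{lem}

\begin{proof}
The algebra $K=D_0^*$ is a proper finite field extension of $\kappa$. Let $P$ be the symmetric algebra of $D\ot D$ and let $t_0:D\ot D\to P$ be the inclusion. Its restriction to $D_0\ot D_0$ is an element of $P\ot K\ot K$. The norm of this element over $P$ is nonzero, as one sees by specializing $t_0$ to the counit. Inverting the norm, we get a unique factorization domain $F_1$.

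The coradical of $D\ot D$ lies in $D_0\ot D_0$, so $t_0$ is invertible over $F_1$ by Lemma~\ref{coradical}(i). By construction, every invertible map from $D\ot D$ to a commutative algebra $F'$ has the form $\psi t_0$ for an algebra map $\psi:F_1\to F'$. Put
\[
t(x,y)=t_0(x,y)t_0(x,x)^{-1},\qquad \sigma=\partial t,
\]
and let $F\subseteq F_1$ be generated by the values of $\sigma^{\pm1}$. Then \eqref{sigma} holds.

Suppose that $\sigma=\partial s$ with $s$ invertible over $F$. The restriction of $t/s$ to $D_0\ot D_0$ is an Amitsur $1$-cocycle for $F_1\to F_1\ot K$. By faithfully flat descent, the first Amitsur cohomology group embeds in $\operatorname{Pic}(F_1)=0$ (see \cite{KO}). So there is $b\in(F_1\ot K)^\times$ such that
\begin{equation}\label{hilbert}
t(x,y)=s(x,y)\,b(x)^{-1}b(y)\quad\text{on } D_0\ot D_0.
\end{equation}

We now specialize. Let $P_0$ be the symmetric algebra of $D_0$, and let $\xi\in P_0\ot K$ correspond to the inclusion $D_0\to P_0$. Thus $\xi=\sum X_ie_i$, where the $X_i$ are the variables of $P_0$ and the $e_i$ form a basis of $K$. Let $n(\xi)\in P_0$ be its norm, and let $\Omega=P_0[n(\xi)^{-1}]$, graded by degree.

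Extend $\xi$ to a linear map $D\to\Omega_1$. It is invertible by Lemma~\ref{coradical}(i). Its inverse takes values in $\Omega_{-1}$, because the component of degree $-1$ of an inverse is again an inverse. Hence there is an algebra map $\psi:F_1\to\Omega_0$ with
\[
\psi t_0(x,y)=\psi t(x,y)=\xi(x)^{-1}\xi(y).
\]
Then $\psi\sigma=1$, so $\psi(F)=\kappa$ and $\psi s$ is a $1$-cocycle with values in $\kappa$. As before, $\psi s(x,y)=b_0(x)^{-1}b_0(y)$ on $D_0\ot D_0$, for some $b_0\in K^\times$.

By \eqref{hilbert}, the unit $\mu=\xi\,(b_0\,\psi b)^{-1}$ of $\Omega\ot K$ satisfies $\mu(x)=\mu(y)$. This means that $\mu$ is a unit of $\Omega$. It is homogeneous of degree $1$.

No such unit exists. Indeed, let $f$ be an irreducible factor of $n(\xi)$ in $P_0$. Then $\xi$ is a zero divisor in $(P_0/fP_0)\ot K$. Since $\xi$ is prime in the polynomial ring $P_0\ot K$, it divides $f$. So $f$ generates the height one prime $P_0\cap\xi(P_0\ot K)$, and is unique up to a scalar. Thus $\Omega^\times=\kappa^\times f^{\mathbb Z}$, and the existence of $\mu$ forces $\deg f=1$. Then $f=\alpha\xi$ with $\alpha\in K^\times$, so that all $\alpha e_i$ lie in $\kappa$. This contradicts $[K:\kappa]>1$.
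\end{proof}

\begin{prop}\label{nonpointed}
If $H$ is cocommutative and not pointed, then there is a commutative symmetric twisted partial $H$-module algebra without a globalization.
\end{prop}

\begin{proof}
The coalgebra $H$ is the direct sum of its irreducible components \cite[Theorem 5.6.3]{Mbook}, and one of them, $D$, satisfies the hypothesis of Lemma~\ref{amitsur}. Take $F$ and $\sigma$ from that lemma. Extend maps defined on $D^{\ot n}$ by zero to the other summands of $H^{\ot n}$, and let $\lambda\in H^*$ be the extension of $\epsilon|_D$.

On the commutative algebra $A=\Hom(D,F)$ define, for $x\in D$,
\begin{gather*}
(h\cdot a)(x)=a(xh),\\
\omega(h,k)(x)=\sigma(x,xh,xhk),\qquad \omega'(h,k)(x)=\sigma^{-1}(x,xh,xhk).
\end{gather*}
Then $(h\cdot\um)(x)=\lambda(xh)$ and $(h\cdot(k\cdot a))(x)=\lambda(xh)a(xhk)$. The convolution algebras are commutative, and $\sigma$ is supported on $D^{\ot3}$. These facts give all the axioms except (TPA4) and (TPA5), which follow from \eqref{sigma}.

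Suppose that $\wtil$ is an extension of $\omega$. The formula
\[
\tau(x,y,z)=\wtil(x^{-1}y,y^{-1}z)(x)
\]
defines an invertible element of $\Hom(D\ot H\ot H,F)$, which agrees with $\sigma$ on $D^{\ot3}$. By \eqref{ext},
\[
\tau(y,z,w)\tau(x,y,w)=\tau(x,y,z)\tau(x,z,w)\qquad(x,y\in D,\ z,w\in H).
\]
Taking $z\in D$ and $w=1_H$, we get $\sigma=\partial s$ with $s(x,y)=\tau(x,y,1_H)$. This contradicts the choice of $\sigma$.
\end{proof}

The proof of Theorem~\ref{main} is now complete.

\section{Globalization over matrix algebras}\label{sec:stable}

For a set $J$, let $M_J(A)$ be the algebra of row-finite $J\times J$ matrices over $A$. It acts on the right of the free left module $A^{(J)}$. A symmetric twisted partial action on $A$ induces one on $M_J(A)$: the Hopf algebra acts on the entries, and $\omega,\omega'$ are regarded as scalar matrices.

\begin{thm}\label{stable}
Let $A$ be any symmetric twisted partial $H$-module algebra.
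\begin{enumerate}[\rm(1)]
\item If $J$ is infinite and $|J|\ge\dim H$, then $M_J(A)$ has a unital globalization.
\item If $\dim H=n$ is finite and $\nu=\operatorname{lcm}(1,\dots,n)$, then $M_\nu(A)$ has a unital globalization.
\end{enumerate}
\end{thm}

In the proof we write convolution products by juxtaposition. A map of $n$ variables is also regarded as a map of more variables, by applying the counit to the last ones. In particular, $f_1=\ee$. For a map $f$ of $n\ge0$ variables put
\[
(d_0f)(h^0,\dots,h^n)=h^0\cdot f(h^1,\dots,h^n).
\]
For $i\ge1$, let $d_if$ be obtained by multiplying the $i$-th and $(i+1)$-st arguments. All the $d_i$ are multiplicative, and $f_1,f_2$ are central among maps of any number of variables. We have
\begin{equation}\label{rules}
d_01=f_1,\qquad d_0f_1=f_1f_2,\qquad (d_0d_0f)\,\omega=\omega\,(d_1d_0f),
\end{equation}
the last equality being (TPA2). In this notation \eqref{ext} reads $(d_0\wtil)(d_2\wtil)=f_1\wtil\,(d_1\wtil)$.

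\begin{defi}
A trivialization of $\omega$ is a triple $(q,v,\bar v)$, where $q\in M_I(A)$ is an idempotent for some set $I$ and $v,\bar v\in\Hom(H,M_I(A))$, such that
\begin{gather*}
v(1_H)=q,\qquad v=(d_0q)\,v\,q,\qquad \bar v=q\,\bar v\,(d_0q),\\
v\bar v=d_0q,\qquad \bar vv=f_1q,\qquad (d_0v)\,v=\omega\,(d_1v).
\end{gather*}
Its module is the projective $A$-module $A^{(I)}q$.
\end{defi}

Block diagonal sums of trivializations are trivializations. The formula for $\wtil$ in the next proof is a Hopf version of \cite[(18)]{DES2}.

\begin{lem}\label{free}
If $\omega$ has a trivialization whose module is isomorphic to $A^{(J)}$, then $M_J(A)$ has a unital globalization.
\end{lem}

\begin{proof}
Choose rectangular row-finite matrices $U,U'$ with $UU'=1$ and $U'U=q$. Put $v'=(d_0U)vU'$ and $\bar v'=U\bar v(d_0U')$. Then $v'(1_H)=1$ and $v'\bar v'=\bar v'v'=f_1$. By \eqref{rules},
\[
(d_0v')v'=(d_0d_0U)(d_0v)\,v\,U'=\omega\,(d_1d_0U)(d_1v)U'=\omega\,(d_1v').
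\]
So we may assume that $I=J$ and $q=1$.

The maps $V=v+1-f_1$ and $Y=d_0V+1-f_1$ are invertible, with inverses $\bar v+1-f_1$ and $d_0(V^{-1})+1-f_1$. Define
\[
\wtil=Y\,V\,(d_1V)^{-1}.
\]
This map is invertible. It is normalized because $V(1_H)=1$, and
\[
f_1f_2\wtil=(d_0v)\,v\,(d_1\bar v)=\omega.
\]

Let $V_3(h,k,l)=V(hkl)$. Using $f_1(d_2Y)=d_0d_1V$ and $d_0V=f_1Y$, we find
\begin{align*}
(d_0\wtil)(d_2\wtil)&=(d_0Y)(d_0V)\,V\,V_3^{-1}=(d_0Y)\,\wtil\,(d_1V)V_3^{-1},\\
f_1\wtil\,(d_1\wtil)&=f_1\wtil\,(d_1Y)(d_1V)V_3^{-1}.
\end{align*}
Now $d_0Y=d_0d_0V+f_1(1-f_2)$ and $d_1Y=d_1d_0V+1-f_2$. Hence \eqref{rules} gives
\begin{align*}
(d_0Y)\,\wtil&=(d_0d_0V)\,\omega+f_1(1-f_2)\wtil\\
&=\omega\,(d_1d_0V)+f_1(1-f_2)\wtil=f_1\wtil\,(d_1Y).
\end{align*}
Thus \eqref{ext} holds, and Theorem~\ref{criterion} applies to $M_J(A)$.
\end{proof}

\begin{lem}\label{regular}
Let $I$ index a basis of $H$, so that $A^{(I)}=A\ot H$. Then $\omega$ has a trivialization whose idempotent is given by
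\[
(a\ot l)\,q=a\,\ee(l_{(1)})\ot l_{(2)}.
\]
\end{lem}

\begin{proof}
For $f\in\Hom(H\ot H,A)$ define $\hat f\in\Hom(H,M_I(A))$, and define $\Lambda\in\Hom(H,M_I(A))$, by
\[
(a\ot l)\hat f(h)=a\,f(h,l_{(1)})\ot l_{(2)},\qquad (a\ot l)\Lambda(h)=a\ot hl.
\]
The map $f\mapsto\hat f$ is multiplicative. Since $\Lambda(k)\Lambda(h)=\Lambda(hk)$, the map $\Lambda$ has the convolution inverse $\Lambda\circ S^{-1}$. Directly from the definitions and (PM3),
\[
\hat f_1=f_1,\qquad \hat f_1\hat f_2=d_0q,\qquad \Lambda q=\hat f_2\Lambda.
\]

Put $v=\hat\omega\Lambda$ and $\bar v=\Lambda^{-1}\widehat{\omega'}$. The displayed equalities and (STPA3) give
\[
v\bar v=\hat f_1\hat f_2=d_0q,\qquad \bar vv=f_1\Lambda^{-1}\hat f_2\Lambda=f_1q,
\]
as well as $v=(d_0q)vq$ and $\bar v=q\bar v(d_0q)$. By (TPA4), $v(1_H)=q$.

Finally, the values of $(d_0v)v$ and $\omega(d_1v)$ at $(h,k)$ send $\um\ot l$ to
\begin{gather*}
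(h_{(1)}\cdot\omega(k_{(1)},l_{(1)}))\,\omega(h_{(2)},k_{(2)}l_{(2)})\ot h_{(3)}k_{(3)}l_{(3)},\\
\omega(h_{(1)},k_{(1)})\,\omega(h_{(2)}k_{(2)},l_{(1)})\ot h_{(3)}k_{(3)}l_{(2)},
\end{gather*}
respectively. These are equal by (TPA5).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stable}]
Let $(q,v,\bar v)$ be the trivialization of Lemma~\ref{regular}.

(1) Its module $P$ is a direct summand of $A^{(I)}$. It contains $A\ot1_H$ as a direct summand, say $P\cong A\oplus P'$. The module $P'^{(J)}$ is a direct summand of a free module on a set of cardinality $|J|$. Eilenberg's swindle therefore gives
\[
P^{(J)}\cong A^{(J)}\oplus P'^{(J)}\cong A^{(J)}.
\]
Apply Lemma~\ref{free} to the sum of $|J|$ copies of the trivialization.

(2) Let $E$ be the central subalgebra of $A$ generated by $\ee(H)$, so that $q\in M_n(E)$. We first show that $E$ is a finite product of fields. The idempotent $\ee$ lies in $Z(H^*)\ot Z(A)$. Over an algebraic closure $\bar\kappa$, the algebra $Z(H^*)$ becomes a finite product of local algebras with residue field $\bar\kappa$. Idempotents in a commutative ring lift uniquely modulo a nilpotent ideal. Hence $\ee=\sum_i\varepsilon_i\ot y_i$, where the $\varepsilon_i$ are the units of these local algebras and the $y_i\in\bar\kappa\ot Z(A)$ are idempotents. Thus $\bar\kappa\ot E$ is generated by finitely many commuting idempotents, which proves the assertion.

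By (PM2) and (PM3) we have $H\cdot E\subseteq E$ and
\begin{equation}\label{untwisted}
h\cdot(k\cdot z)=\ee(h_{(1)})(h_{(2)}k\cdot z)\qquad(z\in E).
\end{equation}
Indeed, both sides are multiplicative in $z$ as maps into $\Hom(H\ot H,A)$. For $z=\ee(l)$, both equal $\ee(h_{(1)})\ee(h_{(2)}k_{(1)})\ee(h_{(3)}k_{(2)}l)$. So $E$ is a symmetric twisted partial $H$-module algebra with cocycle $f_1f_2$. Lemma~\ref{regular}, applied to $E$, shows that $d_0q$ and $f_1q$ are equivalent idempotent matrices over the finite dimensional algebra $\mathcal C=\Hom(H,E)$.

Let $z_r\in E$ be the sum of the primitive idempotents at which $q$ has rank $r$. Since $q$ fixes $\um\ot1_H$, we have $z_1+\dots+z_n=\um$. Also $E^nq\cong\bigoplus_r(Ez_r)^r$. We claim that
\begin{equation}\label{invariant}
d_0z_r=f_1z_r\qquad(1\le r\le n).
\end{equation}
The equivalence of $d_0q$ and $f_1q$ gives an isomorphism of $\mathcal C$-modules
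\[
\bigoplus_r(\mathcal C\,d_0z_r)^r\cong\bigoplus_r(\mathcal Cf_1z_r)^r.
\]
Put $m_{sr}=\dim\mathcal Cz_s(d_0z_r)$. Multiplying by the central idempotent $z_s$ and comparing dimensions, we obtain
\begin{equation}\label{mean}
\sum_r(r-s)\,m_{sr}=0.
\end{equation}
If $m_{sr}=0$, then $z_s(H\cdot z_r)=0$. In that case (PM2) and \eqref{untwisted} give
\begin{align*}
0&=S^{-1}(h_{(2)})\cdot\big(z_s(h_{(1)}\cdot z_r)\big)\\
&=(S^{-1}(h_{(2)})\cdot z_s)\,\ee(S^{-1}(h_{(1)}))\,z_r=(S^{-1}(h)\cdot z_s)\,z_r,
\end{align*}
and so $m_{rs}=0$.

Suppose that $m_{sr}\ne0$ for some $r\ne s$, and take the largest $s$ for which this happens. By the symmetry just proved, $m_{sr}=0$ for all $r>s$. Then the sum in \eqref{mean} is negative, a contradiction. Therefore $z_s(d_0z_r)=0$ for $r\ne s$, and \eqref{invariant} follows.

By \eqref{invariant}, each $(z_rq,z_rv,z_r\bar v)$ is a trivialization of $\omega$, and its module is $(Az_r)^r$. Take $\nu/r$ copies of it for each $r$. The sum has module $\bigoplus_r(Az_r)^\nu=A^\nu$, and Lemma~\ref{free} applies.
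\end{proof}

We do not claim that this value of $\nu$ is the least possible. The last example below shows that it cannot be replaced by a constant.

\begin{ex}
Theorem~\ref{existence} covers all pointed Hopf algebras with countably many grouplike elements. These include the finite dimensional pointed Hopf algebras and the quantized enveloping algebras $U_q(\mathfrak g)$.

If $\operatorname{char}\kappa\ne2$, it also covers the dual group algebra $(\kappa K_4)^*\cong\kappa K_4$ of the Klein four-group. In \cite{ABDP2}, a family of symmetric twisted partial actions of this Hopf algebra on $\kappa$ is parametrized by a conic, and $\wtil$ is computed at one nontrivial point. We see that every point of the conic gives a globalizable action.

On the other hand, the dual of the real group algebra of a cyclic group of order $3$ is cocommutative and not pointed. By Theorem~\ref{main} it has a symmetric twisted partial action without a globalization. Dimension $3$ is minimal for this, since Hopf algebras of dimension at most $2$ are pointed.
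\end{ex}

\begin{ex}
Let $\kappa=\mathbb C$, let $p$ be a prime, and let $\Pi$ be a nonabelian group of order $p^3$. Put $H=(\mathbb C\Pi)^*$, so that right $H$-comodules are $\Pi$-modules. The coalgebra $H$ is the direct sum of subcoalgebras indexed by the characters of the center of $\Pi$, and this is also an algebra grading. The identity component is $\mathbb CQ$, where $Q$ is the group of the $p^2$ linear characters of $\Pi$.

Let $V$ be an irreducible $\Pi$-module of dimension $p$. Under conjugation, $\End V$ contains each $\chi\in Q$ exactly once. By Schur's lemma, the corresponding eigenspace is spanned by an invertible operator $y_\chi$, and we take $y_1=1$. Then $y_\chi y_\psi=\sigma(\chi,\psi)y_{\chi\psi}$ for a normalized $2$-cocycle $\sigma$ of $Q$.

Put $\chi\cdot1=1$ and $\omega(\chi,\psi)=\sigma(\chi,\psi)$ for $\chi,\psi\in Q$, and let both maps vanish on the other homogeneous components. This is a symmetric twisted partial action of $H$ on $\mathbb C$, of the type described in \cite[Section 2]{ABDP2}. Its partial crossed product is the $\Pi$-algebra $\End V$.

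\emph{If $A=M_m(\mathbb C)$ has a globalization, then $p$ divides $m$.} To see this, take a unital globalization $B$ and put $M=\um(B\#_uH)=A\ot H$. This is a $\Pi$-equivariant left module over
\[
\um(B\#_uH)\um=\End(\mathbb C^m\ot V).
\]
Hence $M\cong\mathbb C^m\ot V\ot W$ for a $\Pi$-module $W$. Since $\dim M=m^2p^3$, we have $\dim W=mp^2$.

The map $\gamma(l)=1_B\#l$ is convolution invertible \cite{BM}, so
\[
\mu\ot l\longmapsto\mu\,\gamma(l_{(1)})\ot l_{(2)}
\]
is a left module automorphism of $M\ot H$. It is $\Pi$-equivariant if the factor $H$ has the trivial coaction in the source and the coaction $l\mapsto l_{(2)}\ot S(l_{(1)})$ in the target. The latter is the regular representation, and therefore $W^{\oplus p^3}\cong W\ot\mathbb C\Pi$. Comparing the dimensions of the invariants gives $p^3\dim W^\Pi=mp^2$, so $p$ divides $m$.

For $p=2$ and $m=1$ we obtain a symmetric twisted partial action of an $8$-dimensional semisimple Hopf algebra on $\mathbb C$ which has no globalization.
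\end{ex}

\end{document}
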